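\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{Cones, weights, and a Roelcke precompact Polish group that is not of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that Roelcke precompact Polish groups, that is, automorphism groups of $\aleph_0$-categorical structures in continuous logic, need not be of type I.
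  A single such group generates every infinite approximately finite-dimensional factor in its unitary representations, and its irreducible representations have no Borel classification by real numbers.
  Tsankov's type I theorem for classical $\aleph_0$-categorical structures therefore has no continuous counterpart.

  More generally, let $\Lambda$ be a Polish group with a Roelcke precompact closed normal subgroup, the quotient by which is compactly generated, locally compact and abelian.
  We embed the category of unitary representations of $\Lambda$, fully and faithfully, in that of a Roelcke precompact Polish group.

  The proof of precompactness uses the cone distance of Ben Yaacov's star sorts.
  A displacement in $\Lambda$ may be arbitrarily large as long as it carries a small weight, and everything of weight zero is collapsed to one point.
\end{abstract}

\maketitle

\tableofcontents

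\section*{Introduction}

Our subject is the \emph{type I problem} for Roelcke precompact groups.
A topological group $G$ is \emph{Roelcke precompact} if, for each neighbourhood $U$ of the identity, finitely many sets of the form $UgU$ cover $G$.
It is \emph{of type I} if each of its continuous unitary representations generates a von Neumann algebra of type I.
Since Glimm \cite{Glimm}, the second property has served as the dividing line between groups whose representations can be classified and groups whose representations cannot.
The problem is whether, for Polish groups, the first property implies the second.
It is also a problem in model theory, since the Roelcke precompact Polish groups are exactly the automorphism groups of $\aleph_0$-categorical metric structures (Ben Yaacov \& Tsankov \cite{BT}; see also Rosendal \cite{Rosendal}).

The strongest evidence for a positive answer is a theorem of Tsankov \cite{Tsankov}, which extends work of Lieberman \cite{Lieberman} on the infinite symmetric group.
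A Roelcke precompact closed subgroup of $S_\infty$, for instance the automorphism group of a classical $\aleph_0$-categorical structure, has countably many irreducible representations, and every representation is a direct sum of these.
In particular, it is of type I.
Representations also split into irreducible ones for compact groups, for the unitary group of $\ell^2$ (Kirillov \cite{Kirillov}, Olshanski \cite{Olshanski}), and for the automorphism group of a standard probability space (Neretin \cite{Neretin}).
Chevalier \& Hrushovski \cite{CH} carried Tsankov's analysis over to Hilbert spaces interpretable in more general theories, under a scatteredness hypothesis.

Less is known for an arbitrary Roelcke precompact Polish group.
Direct sums no longer suffice, since the group of non-singular transformations of $[0,1]$ has a continuous one-parameter family of irreducible representations, which may be integrated.
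This is still type I behaviour.
Property (T), which Evans \& Tsankov \cite{ET} deduced from the classification for subgroups of $S_\infty$, was established in general by Ibarluc\'{\i}a \cite{IbarluciaT}, by an argument that avoids classifying representations.
To our knowledge, the type I problem itself has remained open.

We solve it here in the negative (Theorem~\ref{thm:Main}).
There is a Roelcke precompact Polish group that generates, in its unitary representations, every infinite approximately finite-dimensional factor with separable predual, including those of types $\mathrm{II}_\infty$ and $\mathrm{III}$.
The word ``infinite'' cannot be dropped (Proposition~\ref{prp:NoFinite}).

Our proof of precompactness uses the cone distance from the \emph{star sorts} of Ben Yaacov \cite{Star}, which were devised for an unrelated purpose, the reconstruction of a theory from a groupoid.
That paper needs a definable set of witnesses, and no fixed bound on their error will produce one.
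Its remedy is to let the error vary, give each witness a weight whose product with the error is at most one, and identify all witnesses of weight zero with the root of a cone.
Our construction deals in a similar way with the obstacle that keeps a group such as $\bZ^2$ from being Roelcke precompact, namely, that two of its points can be arbitrarily far apart.
Once the weights are made into masses, large displacements can be moved to the root at little cost, which gives compactness.
Since they are not forbidden, the representation theory survives.

Special cases of our construction are well known.
Applied to $\bR$, it gives the group of non-singular transformations, whose Roelcke precompactness reflects the $\aleph_0$-categoricity of atomless $L^p$ lattices \cite{BBHU,BT}.
The two-level measure space on which our example acts is the one underlying the $L^p(L^q)$ lattices studied by Henson \& Raynaud \cite{HR}.
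The analogous construction without weights, which requires the given group to be Roelcke precompact already, is due to Ibarluc\'{\i}a \cite{IbarluciaR}.
Our representations are induced along a cocycle, in the manner of Mackey \cite{Mackey}.

Section~\ref{sec:Reminders} collects a few facts about precompactness, and defines what it means to \emph{transfer} representations from one group to another.

In Section~\ref{sec:Cone} we attach a cone to a group $\Lambda$ equipped with a \emph{weight} $w$.
When the weight is \emph{proper}, tuples in the cone have only finitely many shapes, up to a small relative error.

In Section~\ref{sec:Group} we define a Polish group $\Lambda^w$, which acts on the integrable functions with values in this cone.
We prove that it is Roelcke precompact when $w$ is proper.

In Section~\ref{sec:Transfer} we transfer representations from $\Lambda$ to $\Lambda^w$ and to some of its subgroups.
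This allows us to iterate the construction, removing one non-compact direction at a time.

Finally, in Section~\ref{sec:Example} we apply two such steps to an extension of $\bZ^2$ by the circle, and obtain the counterexample.

\section{Precompactness and representations}
\label{sec:Reminders}

The identity of a group is denoted by $e$.
Hilbert spaces are complex and separable, and a \emph{representation} is a strongly continuous unitary one.
We write $H_\pi$ for the space on which a representation $\pi$ of $\Lambda$ acts, and $\Hom_\Lambda(\pi,\sigma)$ for the space of bounded intertwiners from $\pi$ to $\sigma$.

\begin{dfn}
  A subset $B$ of a topological group $\Lambda$ is \emph{Roelcke precompact in $\Lambda$} if for every neighbourhood $U$ of $e$ there is a finite $F \subseteq \Lambda$ such that $B \subseteq UFU$.
\end{dfn}

Thus a group is Roelcke precompact when it is Roelcke precompact in itself.
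The following standard observation supplies all the precompact subsets we need.

\begin{lem}
  \label{lem:Preimage}
  Let $q\colon \Lambda \to Q$ be a continuous surjective homomorphism of Polish groups, whose kernel $N$ is a Roelcke precompact group.
  If $K \subseteq Q$ is compact, then $q^{-1}(K)$ is Roelcke precompact in $\Lambda$.
\end{lem}
\begin{proof}
  Given a neighbourhood $U$ of $e$, choose an open neighbourhood $V$ of $e$ with $V^2 \subseteq U$.
  By the open mapping theorem $q(V)$ is open, so $K \subseteq q(V) q(F_0)$ for some finite $F_0 \subseteq \Lambda$.
  In other words, $q^{-1}(K) \subseteq V F_0 N$.
  Choose a neighbourhood $W \subseteq U$ of $e$ such that $F_0 W \subseteq V F_0$, and a finite $F_1$ such that $N \subseteq W F_1 W$.
  Then
  \begin{gather*}
    q^{-1}(K) \subseteq V F_0 W F_1 W \subseteq V^2 F_0 F_1 W \subseteq U F_0 F_1 U. \qedhere
  \end{gather*}
\end{proof}

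The obvious way for $G$ to inherit the representations of $\Lambda$ is to have $\Lambda$ as a quotient.
This is of no use to us, since quotients of Roelcke precompact groups are Roelcke precompact.
We use a weaker relation instead.

\begin{dfn}
  \label{dfn:Transfer}
  Let $\Lambda$ and $G$ be Polish groups.
  A \emph{transfer} from $\Lambda$ to $G$ consists of a non-zero Hilbert space $L$ and, for each representation $\pi$ of $\Lambda$, a representation $\tilde\pi$ of $G$ on $L \otimes H_\pi$, subject to the following conditions.
  \begin{enumerate}
  \item
    \label{item:TransferFull}
    \emph{Intertwiners}: $\Hom_G(\tilde\pi,\tilde\sigma) = \{1 \otimes A : A \in \Hom_\Lambda(\pi,\sigma)\}$ for all $\pi$ and $\sigma$.
  \item
    \label{item:TransferContinuous}
    \emph{Continuity}: if $\pi_k$ and $\pi$ act on the same space and $\pi_k(\lambda) \to \pi(\lambda)$ strongly for every $\lambda \in \Lambda$, then $\tilde\pi_k(g) \to \tilde\pi(g)$ strongly for every $g \in G$.
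  \end{enumerate}
\end{dfn}

Transfers can be composed.
By \eqref{item:TransferFull}, a transfer preserves and reflects both irreducibility and unitary equivalence, and
\begin{gather}
  \label{eq:Algebras}
  \tilde\pi(G)' = 1 \otimes \pi(\Lambda)',
  \qquad
  \tilde\pi(G)'' = B(L) \mathbin{\overline\otimes} \pi(\Lambda)''.
\end{gather}

\section{The cone over a weighted group}
\label{sec:Cone}

\begin{dfn}
  \label{dfn:Weight}
  A \emph{weight} on a Polish group $\Lambda$ is a non-trivial continuous homomorphism $w$ from $\Lambda$ to the multiplicative group $(0,\infty)$.
  It is \emph{proper} if for every $K \geq 1$ the \emph{band}
  \begin{gather*}
    B_K = \{\lambda \in \Lambda : 1/K \leq w(\lambda) \leq K\}
  \end{gather*}
  is Roelcke precompact in $\Lambda$.
\end{dfn}

\begin{exm}
  \label{exm:Proper}
  Let $\chi$ be a continuous homomorphism from $\Lambda$ onto $\bZ$ or onto $\bR$, with Roelcke precompact kernel.
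  By Lemma~\ref{lem:Preimage}, $w = 2^\chi$ is a proper weight.
\end{exm}

Fix a Polish group $\Lambda$, a weight $w$, and a compatible right-invariant distance $\rho \leq 1$ on $\Lambda$.

\begin{dfn}
  \label{dfn:Cone}
  The \emph{cone} over $(\Lambda,w)$ is the set $C = \Lambda \sqcup \{0\}$.
  We call $0$ its \emph{root}, and let $w(0) = 0$ and $0\lambda = 0$ for $\lambda \in \Lambda$.
  We equip $C$ with the distance
  \begin{gather}
    \label{eq:ConeDistance}
    d(a,b) = |w(a) - w(b)| + \bigl( w(a) \wedge w(b) \bigr) \rho(a,b),
  \end{gather}
  where $\wedge$ denotes the minimum, and the second term is zero if $a$ or $b$ is the root.
\end{dfn}

Formula \eqref{eq:ConeDistance} is the cone distance of \cite[Section~4]{Star}, with the height of a point now dictated by the group.
The triangle inequality $d(a,c) \leq d(a,b) + d(b,c)$ is checked as it is there.
We may assume that $w(a) \geq w(c)$.
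If $w(b) \geq w(c)$, the inequality follows from those for $|\cdot|$ and for $\rho$.
If $w(b) < w(c)$, its right hand side equals
\begin{gather*}
  \bigl(w(a) - w(c)\bigr) + 2\bigl(w(c) - w(b)\bigr) + w(b)\bigl( \rho(a,b) + \rho(b,c) \bigr),
\end{gather*}
which is at least $w(a) - w(c) + w(c)\rho(a,c)$, because $\rho \leq 1$.

The distance $d$ induces the given topology on $\Lambda$, so $C$ is separable.
We have $d(a,0) = w(a)$, and $\Lambda$ acts on $C$ on the right by homotheties:
\begin{gather}
  \label{eq:Homothety}
  d(a\lambda,b\lambda) = w(\lambda) d(a,b).
\end{gather}
We let $\Lambda$ act diagonally on $C^n$, and put
\begin{gather*}
  d(c,c') = \sum_{i<n} d(c_i,c_i'), \qquad |c| = d(c,0) = \sum_{i<n} w(c_i).
\end{gather*}
Then \eqref{eq:Homothety} holds in $C^n$ as well.

Our aim is to show that there are few tuples up to this action.
We start with tuples that stay away from the root.

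\begin{lem}
  \label{lem:Tuples}
  Assume that $w$ is proper.
  Let $n \geq 1$ and $K \geq 1$, and let $U$ be a neighbourhood of $e$.
  Then there is a finite $F \subseteq \Lambda^n$ such that for every $c \in (B_K)^n$ there exist $a \in F$ and $\lambda \in \Lambda$ with $c_i \in U a_i \lambda$ for all $i < n$.
\end{lem}
\begin{proof}
  For $n = 1$, take $F = \{e\}$ and $\lambda = c_0$.
  Assume the statement for $n$, and let us prove it for $n+1$.
  Choose a neighbourhood $V \subseteq B_2$ of $e$ such that $V^2 \subseteq U$, and let $F \subseteq \Lambda^n$ be given by the induction hypothesis for $K$ and $V$.
  Choose a symmetric neighbourhood $W \subseteq U$ of $e$ such that $a_i W \subseteq V a_i$ for all $a \in F$ and $i < n$.

  Let $c \in (B_K)^{n+1}$, and let $a \in F$ and $\lambda$ satisfy $c_i \in V a_i \lambda$ for $i < n$.
  Since $c_0 \in V a_0 \lambda$, the number $w(\lambda)$ is bounded away from $0$ and $\infty$ in terms of $K$ and $F$ alone.
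  Hence $c_n \lambda^{-1} \in B_{K'}$, where $K'$ does not depend on $c$.
  Fix a finite $F' \subseteq \Lambda$ with $B_{K'} \subseteq W F' W$, and write $c_n \lambda^{-1} = u b u'$ with $u,u' \in W$ and $b \in F'$.
  Let $\lambda' = u' \lambda$.
  Then $c_n \in U b \lambda'$, and for $i < n$,
  \begin{gather*}
    c_i \in V a_i u'^{-1} \lambda' \subseteq V^2 a_i \lambda' \subseteq U a_i \lambda'.
  \end{gather*}
  Therefore $F \times F'$ is as required.
\end{proof}

Without the bound $K$ this lemma is false, as one sees already for pairs in $\bZ$.
This is where the root comes in.
Of two coordinates that are very far apart, one is very much lighter than the other, and can be discarded.

\begin{prp}
  \label{prp:Shapes}
  Assume that $w$ is proper, and let $n \geq 1$ and $0 < \varepsilon < 1$.
  Then there is a finite $F \subseteq C^n \setminus \{0\}$ such that for every $c \in C^n \setminus \{0\}$ there exist $a \in F$ and $\lambda \in \Lambda$ with
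  \begin{gather*}
    d(c, a\lambda) < \varepsilon |c|.
  \end{gather*}
\end{prp}
\begin{proof}
  Let $\eta = \varepsilon/n$ and $U = \{u \in \Lambda : d(e,u^{-1}) < \eta\}$.
  For each non-empty $I \subseteq \{0,\ldots,n-1\}$, apply Lemma~\ref{lem:Tuples} with $K = 1/\eta$ to obtain a finite subset of $\Lambda^I$, and extend its members to $n$-tuples by placing the root outside $I$.
  Let $F$ consist of all the resulting tuples.

  Consider $c \neq 0$.
  By \eqref{eq:Homothety} we may multiply $c$ on the right by any member of $\Lambda$, so we may assume that one of its heaviest coordinates is $e$.
  Then $|c| \geq 1$, and $w(c_i) \leq 1$ for all $i$.
  Let $I = \{i : w(c_i) \geq \eta\}$.
  There are $a \in F$, vanishing outside $I$, and $\lambda \in \Lambda$, such that for $i \in I$ we have $c_i = u_i a_i \lambda$ with $u_i \in U$.
  For $i \in I$ this gives
  \begin{gather*}
    d(c_i,a_i\lambda) = d(c_i,u_i^{-1}c_i) = w(c_i) d(e,u_i^{-1}) < \eta.
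  \end{gather*}
  For $i \notin I$ we have $d(c_i,a_i\lambda) = w(c_i) < \eta$.
  Adding up, $d(c,a\lambda) < \varepsilon \leq \varepsilon|c|$.
\end{proof}

\section{The group associated to a weight}
\label{sec:Group}

Proposition~\ref{prp:Shapes} makes the shape of a tuple range over a precompact set, but says nothing about its size.
We deal with size by spreading the cone over a measure space, where a change of size can be traded for a change of measure.

\begin{conv}
  Throughout, $(X,\mu)$ is $[0,1]$ with Lebesgue measure.
  Subsets of $X$ and maps on $X$ are measurable, and null sets are ignored.
  We use freely that two standard atomless measure spaces of the same finite mass are isomorphic.
\end{conv}

If $T\colon A \to B$ is a non-singular isomorphism between subsets of $X$, we let $J_T\colon A \to (0,\infty)$ denote its Radon--Nikodym derivative, so $\mu(TE) = \int_E J_T \, d\mu$ for $E \subseteq A$.
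The chain rule reads $J_{TS} = (J_T \circ S) J_S$.

Let $\Aut^*(X)$ be the group of non-singular automorphisms of $X$.
Each $T \in \Aut^*(X)$ induces an isometry $h \mapsto (h \circ T) J_T$ of $L^1(X)$, and the strong operator topology makes $\Aut^*(X)$ a Polish group.
Let $L^0(X,\Lambda)$ be the Polish group of maps $X \to \Lambda$, with the topology of convergence in measure.
Composition $(\varphi,S) \mapsto \varphi \circ S$ is jointly continuous.
Indeed, if $S_k \to S$, then the derivatives of the $S_k^{-1}$ converge in $L^1$, so are uniformly integrable; this reduces the assertion to a fixed $\varphi$ with finitely many values, where it is clear.
The pairs $(T,\varphi) \in \Aut^*(X) \times L^0(X,\Lambda)$ therefore form a Polish group, with the law
\begin{gather*}
  (T,\varphi)(S,\psi) = \bigl( TS, (\varphi \circ S) \psi \bigr).
\end{gather*}

\begin{dfn}
  \label{dfn:Group}
  For a Polish group $\Lambda$ and a weight $w$ on it, we define
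  \begin{gather*}
    \Lambda^w = \bigl\{ (T,\varphi) \in \Aut^*(X) \times L^0(X,\Lambda) : J_T = w \circ \varphi \bigr\}.
  \end{gather*}
\end{dfn}

This is a subgroup, by the chain rule.
It is closed, since both sides of the defining equation depend continuously on $(T,\varphi)$ for convergence in measure.
Hence $\Lambda^w$ is a Polish group.
We think of $\varphi(x)$ as the displacement in $\Lambda$ undergone by the point $x$.

\begin{rmk}
  \label{rmk:Markov}
  For $(T,\varphi) \in \Lambda^w$ and $K \geq 1$ we have
  \begin{gather*}
    K \cdot \mu\{w \circ \varphi \geq K\} \leq 1,
    \qquad
    K \cdot \mu\bigl( T\{w \circ \varphi \leq 1/K\} \bigr) \leq 1.
  \end{gather*}
  So a displacement outside the band $B_K$ is only possible where there is little mass, either before or after the move.
  These inequalities play the part of the condition ``weight times error is at most one'' in \cite[Section~6]{Star}.
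\end{rmk}

We shall assemble members of $\Lambda^w$ from parts.
A \emph{piece} from $A \subseteq X$ to $B \subseteq X$ is a pair $(T,\varphi)$, where $T\colon A \to B$ is a non-singular isomorphism, $\varphi \colon A \to \Lambda$, and $J_T = w \circ \varphi$.
Finitely many pieces whose domains partition $X$, and whose ranges partition $X$, glue to a member of $\Lambda^w$.

\begin{lem}
  \label{lem:Pieces}
  Let $A,B \subseteq X$ be non-null.
  \begin{enumerate}
  \item
    \label{item:PiecesMass}
    Assume that $\lambda\colon A \to \Lambda$ and $\lambda'\colon B \to \Lambda$ satisfy $\int_A w \circ \lambda \, d\mu = \int_B w \circ \lambda' \, d\mu < \infty$.
    Then there is a piece $(T,\varphi)$ from $A$ to $B$ such that $(\lambda' \circ T) \varphi = \lambda$.
  \item
    \label{item:PiecesTwo}
    Assume that $\lambda_0,\lambda_1 \in \Lambda$ satisfy $w(\lambda_0) < \mu(B)/\mu(A) < w(\lambda_1)$.
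    Then there is a piece $(T,\varphi)$ from $A$ to $B$ such that $\varphi$ takes only the values $\lambda_0$ and $\lambda_1$, each on a non-null set.
  \item
    \label{item:PiecesAny}
    There always exists a piece from $A$ to $B$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For \eqref{item:PiecesMass}, let $T\colon A \to B$ be an isomorphism carrying the measure $(w \circ \lambda) \, d\mu$ to $(w \circ \lambda') \, d\mu$.
  Then $T$ is non-singular for $\mu$, and $(w \circ \lambda' \circ T) J_T = w \circ \lambda$.
  Take $\varphi(x) = \lambda'(Tx)^{-1} \lambda(x)$.

  For \eqref{item:PiecesTwo}, split $A$ into non-null sets $A_0$ and $A_1$ with $w(\lambda_0) \mu(A_0) + w(\lambda_1) \mu(A_1) = \mu(B)$.
  Split $B$ into sets $B_i$ of measure $w(\lambda_i) \mu(A_i)$, and apply \eqref{item:PiecesMass} to $A_i$ and $B_i$, with the constant maps $\lambda_i$ and $e$.

  Since $w$ is non-trivial, it takes arbitrarily small and arbitrarily large values, so \eqref{item:PiecesAny} follows from \eqref{item:PiecesTwo}.
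\end{proof}

Let $D_n$ be the space of maps $f\colon X \to C^n$ for which $\|f\| = \int |f(x)| \, d\mu(x)$ is finite, equipped with the distance
\begin{gather*}
  d(f,f') = \int d\bigl( f(x), f'(x) \bigr) \, d\mu(x).
\end{gather*}
The group $\Lambda^w$ acts on $D_n$ on the right: for $g = (T,\varphi)$,
\begin{gather*}
  (fg)(x) = f(Tx) \varphi(x).
\end{gather*}
By \eqref{eq:Homothety} and the identity $J_T = w \circ \varphi$, this action is isometric, and preserves $\|\cdot\|$.
We consider the pseudo-distance between orbits,
\begin{gather*}
  \overline{d}(f,f') = \inf_{g \in \Lambda^w} \, d(f,f'g).
\end{gather*}

\begin{prp}
  \label{prp:Orbits}
  Assume that $w$ is proper.
  Then for every $n \geq 1$ and $R > 0$, the ball $\{f \in D_n : \|f\| \leq R\}$ is totally bounded for $\overline{d}$.
\end{prp}
\begin{proof}
  Fix $0 < \varepsilon < 1$, let $F$ be as in Proposition~\ref{prp:Shapes}, and let $M = \sum_{a \in F} |a|$.
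  Call $f \in D_n$ \emph{simple} if it comes with disjoint sets $X_a \subseteq X$, for $a \in F$, and a map $\lambda\colon X \to \Lambda$, such that $f(x) = a\lambda(x)$ on $X_a$, and $f(x) = 0$ outside $\bigcup_a X_a$.
  Its \emph{masses} are the numbers $m_a = \int_{X_a} w \circ \lambda \, d\mu$.
  They satisfy $\|f\| = \sum_a |a| m_a$.

  First, every $f$ in the ball is within $\varepsilon R$ of a simple map.
  Indeed, the inequality of Proposition~\ref{prp:Shapes} is an open condition on $c$ and on $\lambda$, so $\lambda$ can be taken in a fixed countable dense subset of $\Lambda$.
  Enumerate the countably many possible pairs $(a,\lambda)$, and whenever $f(x) \neq 0$, replace $f(x)$ with $a\lambda$ for the first pair such that $d\bigl(f(x),a\lambda\bigr) < \varepsilon|f(x)|$.
  The result is measurable and simple, at distance at most $\varepsilon R$ from $f$.
  Its norm is at most $2R$, so its masses lie in a bounded subset of $\bR^F$ that does not depend on $f$.

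  Second, let $f$ and $f'$ be simple, with data $(X_a,\lambda)$ and $(X_a',\lambda')$, and assume that $|m_a - m_a'| \leq \delta$ for all $a$, where $\delta > 0$.
  We claim that $\overline{d}(f,f') \leq 4 \delta M$.
  Let
  \begin{gather*}
    s_a = \max \bigl( 0, (m_a \wedge m_a') - \delta \bigr).
  \end{gather*}
  Choose $Y_a \subseteq X_a$ and $Y_a' \subseteq X_a'$ such that
  \begin{gather*}
    \int_{Y_a} w \circ \lambda \, d\mu = \int_{Y_a'} w \circ \lambda' \, d\mu = s_a.
  \end{gather*}
  Let $Z = X \setminus \bigcup_a Y_a$ and $Z' = X \setminus \bigcup_a Y_a'$.
  Since $s_a < m_a$ whenever $X_a$ is non-null, the set $Z$ is non-null, and similarly for $Z'$.
  Obtain $f_1$ from $f$ by sending $Z$ to the root, and $f_1'$ from $f'$ by sending $Z'$ to the root.
  Then
  \begin{gather*}
    d(f,f_1) = \sum_a |a| (m_a - s_a) \leq 2 \delta M,
  \end{gather*}
  and likewise $d(f',f_1') \leq 2\delta M$.
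  By Lemma~\ref{lem:Pieces}, for each $a$ with $s_a > 0$ there is a piece $(T,\varphi)$ from $Y_a$ to $Y_a'$ satisfying $(\lambda' \circ T) \varphi = \lambda$, and there is some piece from $Z$ to $Z'$.
  These glue to $g \in \Lambda^w$ such that $f_1' g = f_1$, which proves the claim.

  To finish, take $\delta = \varepsilon R/4M$, and cover the bounded set of possible masses by finitely many cubes of side $\delta$.
  This divides the ball into finitely many sets of $\overline{d}$-diameter at most $3\varepsilon R$.
\end{proof}

It remains to pass from orbits to the group.
The last paragraph of the next proof is the usual argument that approximately oligomorphic groups are Roelcke precompact \cite{BT}.

\begin{thm}
  \label{thm:Precompact}
  If $w$ is a proper weight on a Polish group $\Lambda$, then the Polish group $\Lambda^w$ is Roelcke precompact.
\end{thm}
\begin{proof}
  For $E \subseteq X$, let $f_E \in D_1$ take the value $e$ on $E$ and $0$ elsewhere.
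  If $g = (T,\varphi) \in \Lambda^w$, then $w \circ f_E = \mathbf{1}_E$ and $w \circ (f_E g) = (\mathbf{1}_E \circ T) J_T$.
  Therefore
  \begin{gather*}
    \bigl\| (\mathbf{1}_E \circ T) J_T - \mathbf{1}_E \bigr\|_1 \leq d(f_E g, f_E),
    \qquad
    \int d\bigl( \varphi(x), e \bigr) \, d\mu(x) = d(f_X g, f_X).
  \end{gather*}
  The left hand sides, as $E$ varies, control the distance of $T$ and of $\varphi$ to the identity.
  So, given a symmetric neighbourhood $U$ of the identity in $\Lambda^w$, there are $n$, a tuple $f = (f_{E_0},\ldots,f_{E_{n-1}}) \in D_n$, and $\delta > 0$, such that
  \begin{gather*}
    d(fg,f) < \delta \quad \Longrightarrow \quad g \in U.
  \end{gather*}

  The pairs $(f,fg)$, for $g \in \Lambda^w$, all lie in a ball of $D_{2n}$.
  By Proposition~\ref{prp:Orbits} there is a finite $F \subseteq \Lambda^w$ such that each of them is at $\overline{d}$-distance less than $\delta$ from $(f,fk)$ for some $k \in F$.
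  That is to say, for each $g$ there are $k \in F$ and $h \in \Lambda^w$ with
  \begin{gather*}
    d(fh,f) + d(fgh,fk) < \delta.
  \end{gather*}
  Then $h \in U$ and $ghk^{-1} \in U$, whence $g \in U k U$.
\end{proof}

\section{Transferring representations}
\label{sec:Transfer}

Let $w$ be a weight on a Polish group $\Lambda$, not necessarily proper, and let $\pi$ be a representation of $\Lambda$ on $H$.
For $g = (T,\varphi) \in \Lambda^w$, define a unitary operator $\tilde\pi(g)$ on $L^2(X,H) = L^2(X) \otimes H$ by
\begin{gather}
  \label{eq:Induced}
  \bigl( \tilde\pi(g) \xi \bigr)(Tx) = J_T(x)^{-1/2} \, \pi\bigl( \varphi(x) \bigr) \xi(x).
\end{gather}
By the chain rule, $\tilde\pi$ is a homomorphism.
We may write $\tilde\pi(g) = (K_T \otimes 1) M_\varphi$, where $K_T$ is the Koopman operator of $T$ on $L^2(X)$, and $M_\varphi$ is pointwise multiplication by $\pi \circ \varphi$.
The map $\varphi \mapsto M_\varphi$ is strongly continuous, by bounded convergence.
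So is $T \mapsto K_T$, since $K_T^{-1} \mathbf{1}_E$ is the square root of $(\mathbf{1}_E \circ T) J_T$, and $|\sqrt{s} - \sqrt{t}|^2 \leq |s-t|$.
Thus $\tilde\pi$ is a representation of $\Lambda^w$.
The continuity condition of Definition~\ref{dfn:Transfer} holds by dominated convergence.

For the purpose of iteration, we need to compute intertwiners over certain subgroups of $\Lambda^w$.

\begin{dfn}
  Let $\Gamma \leq \Lambda^w$ be a closed subgroup.
  A \emph{label} of $\Gamma$ is an element $\lambda \in \Lambda$ such that, for some $(T,\varphi) \in \Gamma$, the set $\{x : \varphi(x) = \lambda\}$ is non-null.
  We say that $\Gamma$ is \emph{ample} if its labels generate $\Lambda$, and it contains $(T,e)$ for every measure-preserving $T$.
\end{dfn}

\begin{prp}
  \label{prp:Ample}
  If $\Gamma \leq \Lambda^w$ is ample, then $\pi \mapsto \tilde\pi|_\Gamma$ is a transfer from $\Lambda$ to $\Gamma$.
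\end{prp}
\begin{proof}
  Only the condition on intertwiners is left to check.
  The construction respects direct sums, so, considering $\pi \oplus \sigma$, it is enough to prove that $\tilde\pi(\Gamma)' = 1 \otimes \pi(\Lambda)'$.
  The inclusion $\supseteq$ is clear from \eqref{eq:Induced}.

  Let $P$ be the orthogonal projection of $L^2(X)$ onto the constants.
  We recall why an operator commuting with $K_T$ for all measure-preserving $T$ is a linear combination of $1$ and $P$.
  Let $L_k$ be the space of functions constant on each dyadic interval of length $2^{-k}$.
  It consists of the vectors fixed by all measure-preserving $T$ that preserve each of these intervals, so the operator leaves it invariant.
  On $L_k$, the operator commutes with all permutations of the intervals, so it is a combination of $1$ and $P$ there.
  For $k \geq 1$ the coefficients are unique, hence independent of $k$, and $\bigcup_k L_k$ is dense.

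  Consequently, any member of $\tilde\pi(\Gamma)'$ has the form $1 \otimes A + P \otimes A'$, with $A,A' \in B(H)$.
  Let $g = (T,\varphi) \in \Gamma$ and $V = \tilde\pi(g)$.
  Commutation with $V$ means that
  \begin{gather}
    \label{eq:Commutation}
    V^* (1 \otimes A) V - 1 \otimes A = P \otimes A' - V^* (P \otimes A') V.
  \end{gather}
  Call this operator $\Delta$.
  According to the left hand side, $\Delta$ is pointwise multiplication by
  \begin{gather*}
    x \mapsto \pi\bigl( \varphi(x) \bigr)^* A \, \pi\bigl( \varphi(x) \bigr) - A.
  \end{gather*}
  For $E \subseteq X$, let $Q_E$ be multiplication by $\mathbf{1}_E$.
  We have $V Q_E = Q_{TE} V$ and $\|Q_E (P \otimes A') Q_E\| \leq \mu(E) \|A'\|$.
  So, according to the right hand side of \eqref{eq:Commutation},
  \begin{gather*}
    \|Q_E \Delta Q_E\| \leq \bigl( \mu(E) + \mu(TE) \bigr) \|A'\|.
  \end{gather*}
  Since $\Delta$ commutes with every $Q_E$, its norm is the maximum of $\|Q_E \Delta Q_E\|$ over the cells $E$ of any finite partition of $X$.
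  The finite measure $E \mapsto \mu(E) + \mu(TE)$ is atomless, so we can make it as small as we like on all cells.
  Therefore $\Delta = 0$.

  This has two consequences.
  First, $A$ commutes with $\pi\bigl(\varphi(x)\bigr)$ for almost every $x$.
  As $g$ varies, we find that $A$ commutes with $\pi(\lambda)$ for every label $\lambda$, so $A \in \pi(\Lambda)'$.

  Second, $P \otimes A'$ commutes with $\tilde\pi(\Gamma)$.
  Since the labels generate $\Lambda$, one of them has weight different from $1$.
  We may thus choose $g$ such that $J_T$ is not almost everywhere equal to $1$, and then $J_T$ is not constant, its integral being $1$.
  For $\eta \in H$, let $\xi$ be the constant function with value $A'\eta$.
  It lies in the range of $P \otimes A'$, hence so does $V\xi$, which must then be constant as well.
  But $\|(V\xi)(Tx)\| = J_T(x)^{-1/2} \|A'\eta\|$.
  It follows that $A'\eta = 0$, so $A' = 0$.
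\end{proof}

One weight only controls one non-compact direction: the group $\bZ^2$, for example, has no proper weight.
To handle several directions, we use a weight for one of them, and require the displacement in the others to be constant on $X$.

\begin{thm}
  \label{thm:Transfer}
  Let $\Lambda$ be a Polish group, and $N$ a Roelcke precompact closed normal subgroup, such that $\Lambda/N$ is a compactly generated locally compact abelian group.
  Then there exist a Roelcke precompact Polish group $G$ and a transfer from $\Lambda$ to $G$.
\end{thm}
\begin{proof}
  By the structure theorem \cite[Theorem~9.8]{HewittRoss}, $\Lambda/N$ is the product of a compact group and of finitely many groups $A_1,\ldots,A_k$, each equal to $\bZ$ or to $\bR$.
  The preimage of the compact factor is a Roelcke precompact group, by Lemma~\ref{lem:Preimage} applied to that preimage.
  So there is a continuous surjective homomorphism
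  \begin{gather*}
    \chi \colon \Lambda \to A_1 \times \cdots \times A_k
  \end{gather*}
  with Roelcke precompact kernel.
  We prove the theorem for all Polish groups admitting such a homomorphism, by induction on $k$.
  For $k = 0$, take $G = \Lambda$ and $L = \bC$.

  For $k > 0$, write $\chi = (\chi',\chi_k)$, where $\chi'$ takes values in $A' = A_1 \times \cdots \times A_{k-1}$.
  Let $w = 2^{\chi_k}$ and $\Lambda_0 = \ker \chi'$, and define
  \begin{gather*}
    \Gamma = \bigl\{ (T,\varphi) \in \Lambda^w : \chi' \circ \varphi \ \text{is constant} \bigr\}.
  \end{gather*}
  This is a closed subgroup of $\Lambda^w$, and the value of the constant is a continuous homomorphism $\hat\chi\colon \Gamma \to A'$.
  Its kernel is the topological group $\Lambda_0^w$, formed using the restriction of $w$ to $\Lambda_0$.
  Now $\chi_k$ maps $\Lambda_0$ onto $A_k$, with kernel $\ker\chi$, so this restriction is a proper weight (Example~\ref{exm:Proper}).
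  By Theorem~\ref{thm:Precompact}, $\ker\hat\chi$ is Roelcke precompact.

  Fix $t \in \Lambda_0$ with $w(t) > 1$, and consider any $\lambda \in \Lambda$ with $w(\lambda) \neq 1$.
  For a suitable $m \in \bZ$, the number $1$ lies strictly between $w(\lambda)$ and $w(\lambda t^m)$.
  Lemma~\ref{lem:Pieces}\eqref{item:PiecesTwo}, with $A = B = X$, then provides $g = (T,\varphi) \in \Lambda^w$ such that $\varphi$ takes exactly the values $\lambda$ and $\lambda t^m$.
  Since $\chi'(t) = 0$, we have $g \in \Gamma$ and $\hat\chi(g) = \chi'(\lambda)$, and $\lambda$ is a label of $\Gamma$.
  The elements $\lambda$ under consideration form the complement of a proper subgroup, so they generate $\Lambda$.
  Hence $\hat\chi$ is surjective.
  Moreover, $\Gamma$ contains $(T,e)$ for every measure-preserving $T$, so it is ample.

  Proposition~\ref{prp:Ample} gives a transfer from $\Lambda$ to $\Gamma$.
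  The induction hypothesis, applied to $\hat\chi$, gives a transfer from $\Gamma$ to a Roelcke precompact Polish group.
  Their composition is as desired.
\end{proof}

\section{The counterexample and its factors}
\label{sec:Example}

All we need now is a group that satisfies the hypothesis of Theorem~\ref{thm:Transfer} and is not of type I.
A classical one will do.

\begin{exm}
  \label{exm:Rotation}
  Fix $\zeta$ in the unit circle $\bT$, not a root of unity.
  Let $\Lambda_\zeta$ be $\bT \times \bZ^2$, with the law
  \begin{gather*}
    (z,m,n)(z',m',n') = (zz'\zeta^{nm'}, m+m', n+n').
  \end{gather*}
  This is a second countable locally compact group, in which $\bT$ is a compact central subgroup with quotient $\bZ^2$.
  Any two unitaries $u$ and $v$ satisfying $vu = \zeta uv$ define a representation of $\Lambda_\zeta$, by $(z,m,n) \mapsto z u^m v^n$.
  We recall two standard instances.

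  On $\ell^2(\bZ^2)$, let $u e_{m,n} = e_{m+1,n}$ and $v e_{m,n} = \zeta^m e_{m,n+1}$, and call the resulting representation $\pi_{\mathrm{reg}}$.
  The algebra $M = \pi_{\mathrm{reg}}(\Lambda_\zeta)''$ commutes with the unitaries $e_{m,n} \mapsto \zeta^n e_{m+1,n}$ and $e_{m,n} \mapsto e_{m,n+1}$, so $e_{0,0}$ is a separating vector for $M$.
  The corresponding state $\tau$ vanishes on $u^m v^n$ unless $m = n = 0$, and is therefore a faithful normal trace.
  Conjugation by $u$ and by $v$ multiplies $u^m v^n$ by $\zeta^{-n}$ and by $\zeta^m$, respectively.
  So if $a \in M$ is central, then $\tau\bigl( (u^m v^n)^* a \bigr) = 0$ for $(m,n) \neq (0,0)$, and $a$ is a scalar.
  Being infinite-dimensional, $M$ is a factor of type $\mathrm{II}_1$.

  On $\ell^2(\bZ)$, for $s \in \bT$, let $u e_m = e_{m+1}$ and $v e_m = s \zeta^m e_m$, and call the resulting representation $\pi_s$.
  The operator $v$ is diagonal with simple eigenvalues, and $u$ permutes its eigenlines transitively, so $\pi_s$ is irreducible.
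  Comparing eigenvalues, and shifting the basis, we see that $\pi_s$ and $\pi_t$ are equivalent if and only if $s/t \in \zeta^\bZ$.
\end{exm}

A factor is \emph{approximately finite-dimensional} if it is generated by an increasing sequence of finite-dimensional $*$-subalgebras.
It is \emph{infinite} if it is of type $\mathrm{I}_\infty$, $\mathrm{II}_\infty$ or $\mathrm{III}$.
For item \eqref{item:MainFactors} below, and only there, we use Mar\'echal's refinement \cite{Marechal} of Glimm's theorem:
if a separable $C^*$-algebra is not of type I, then every infinite approximately finite-dimensional factor with separable predual is isomorphic to the von Neumann algebra generated by one of its representations on a separable Hilbert space.

\begin{thm}
  \label{thm:Main}
  There exists a Roelcke precompact Polish group $G$ with the following properties.
  \begin{enumerate}
  \item
    \label{item:MainTypeII}
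    Some representation of $G$ generates a factor of type $\mathrm{II}_\infty$.
    In particular, $G$ is not of type I.
  \item
    \label{item:MainFactors}
    Every infinite approximately finite-dimensional factor with separable predual is isomorphic to $\sigma(G)''$ for some representation $\sigma$ of $G$.
  \item
    \label{item:MainDual}
    The irreducible representations of $G$ on an infinite-dimensional Hilbert space have no complete real-valued invariant, up to unitary equivalence, that is measurable for the $\sigma$-algebra generated by the matrix coefficients.
  \end{enumerate}
\end{thm}
\begin{proof}
  Compact groups are Roelcke precompact, so Theorem~\ref{thm:Transfer} applies to $\Lambda_\zeta$, with $N = \bT$.
  Let $G$ and $\pi \mapsto \tilde\pi$ be the group and the transfer it provides.
  The space $L$ is $L^2(X) \otimes L^2(X)$, which is infinite-dimensional.

  By \eqref{eq:Algebras}, the algebra $\tilde\pi_{\mathrm{reg}}(G)''$ is the tensor product of $B(L)$ with a $\mathrm{II}_1$ factor.
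  This proves \eqref{item:MainTypeII}.

  Let $M$ be a factor as in \eqref{item:MainFactors}.
  By Example~\ref{exm:Rotation}, the separable $C^*$-algebra $C^*(\Lambda_\zeta)$ is not of type I.
  By Mar\'echal's theorem, $M \cong \pi(\Lambda_\zeta)''$ for some representation $\pi$.
  Since $M$ is infinite, $\tilde\pi(G)'' \cong B(L) \mathbin{\overline\otimes} M \cong M$.

  Finally, the representations $\tilde\pi_s$, for $s \in \bT$, are irreducible and act on a common space.
  Two of them are equivalent exactly when their parameters lie in the same coset of $\zeta^\bZ$.
  By the continuity condition of Definition~\ref{dfn:Transfer}, each matrix coefficient of $\tilde\pi_s$ is a continuous function of $s$.
  An invariant as in \eqref{item:MainDual} would therefore give a Borel function $\bT \to \bR$ whose fibres are the cosets of $\zeta^\bZ$.
  By ergodicity of the irrational rotation, such a function is constant almost everywhere, which is absurd, the cosets being countable.
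\end{proof}

\begin{rmk}
  The two steps of the induction yield an explicit description of $G$.
  A member of $G$ consists of a non-singular transformation $(x,y) \mapsto (Tx,S_x y)$ of the square, all of whose derivatives
  \begin{gather*}
    J_T(x) = 2^{m(x)}, \qquad J_{S_x}(y) = 2^{n(x,y)}
  \end{gather*}
  are integer powers of $2$, together with a measurable function $z\colon X^2 \to \bT$.
  Given unitaries with $vu = \zeta uv$ on $H$, it sends $\xi \in L^2(X^2,H)$ to the function $\xi'$ defined by
  \begin{gather*}
    \xi'(Tx,S_x y) = 2^{-(m(x) + n(x,y))/2} \, z(x,y) \, u^{m(x)} v^{n(x,y)} \, \xi(x,y).
  \end{gather*}
  Roelcke precompactness passes to the closure of a continuous homomorphic image.
  So the closure of $\tilde\pi_{\mathrm{reg}}(G)$ is a Roelcke precompact closed subgroup of the unitary group, which generates a $\mathrm{II}_\infty$ factor.
\end{rmk}

The restriction to infinite factors in Theorem~\ref{thm:Main}\eqref{item:MainFactors} is forced by the following observation, which is surely folklore.

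\begin{prp}
  \label{prp:NoFinite}
  No representation of a Roelcke precompact group generates a factor of type $\mathrm{II}_1$.
\end{prp}
\begin{proof}
  Assume that $M = \sigma(G)''$ is a finite factor, with trace $\tau$.
  On the unitary group of $M$, the distance given by $\|a\|_2 = \tau(a^*a)^{1/2}$ is complete and bi-invariant, and induces the strong topology.
  For $\varepsilon > 0$, let $U = \{g : \|\sigma(g) - 1\|_2 < \varepsilon\}$.
  If $G = UFU$, then $\sigma(G)$ lies within $2\varepsilon$ of $\sigma(F)$.
  So $\sigma(G)$ is totally bounded, and its closure is a compact group that generates $M$.
  By the Peter--Weyl theorem, $M$ is of type I.
\end{proof}

Theorem~\ref{thm:Main} and Proposition~\ref{prp:NoFinite} determine which infinite-dimensional, approximately finite-dimensional factors with separable predual arise from Roelcke precompact Polish groups: all of them, except for the one of type $\mathrm{II}_1$.
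Our method relies on homomorphisms to $\bR$, and says nothing about other factors.

\begin{qst}
  Can a representation of a Roelcke precompact Polish group generate a factor that is not approximately finite-dimensional?
  In particular, is there a transfer from the free group on two generators to such a group?
\end{qst}

\end{document}
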